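\documentclass[11pt,reqno]{amsart}
\usepackage[letterpaper,margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\1}{\mathbf{1}}

\title[A short proof of global well-posedness]
{A short proof of global well-posedness for the four-dimensional
repulsive Vlasov--Poisson system and for Vlasov--Riesz equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Katriadakis recently proved large-data global well-posedness for Vlasov
equations in dimension $d\ge4$ with an attractive or repulsive force of size
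$|x|^{-\alpha}$, $0<\alpha<3$, and for the repulsive Vlasov--Poisson system in
dimension four. We give a short proof of both theorems. The tail of the force
accumulated along characteristics satisfies a cubic recursion. It therefore
decays faster than every power, and this bounds the field pointwise. No
estimate on the relative motion of two particles is needed, and the same
recursion serves for all dimensions and exponents.
\end{abstract}

\maketitle

\section{Introduction}

Our subject is the Cauchy problem for
\begin{equation}\label{eq:vlasov}
\partial_tf+v\cdot\nabla_xf+E\cdot\nabla_vf=0,
\qquad \rho(t,x)=\int_{\R^d}f(t,x,v)\,dv,
\end{equation}
where
\[
E=\sigma K*\rho,\qquad K(x)=-c_{d,\alpha}\frac{x}{|x|^{\alpha+1}},
\qquad c_{d,\alpha}>0.
\]
The force attracts if $\sigma=+1$ and repels if $\sigma=-1$. The choice
$(d,\alpha,\sigma)=(4,3,-1)$, $c_{4,3}=1/(2\pi^2)$, gives the four-dimensional
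repulsive Vlasov--Poisson system.

For the three-dimensional Coulomb force, global existence with large data goes
back to Pfaffelmoser~\cite{Pf}, Schaeffer~\cite{Sch}, and Lions and
Perthame~\cite{LP}. In dimensions $d\ge4$, Katriadakis~\cite{Kat} recently
settled the range $0<\alpha<3$ and the repulsive Coulomb problem in $\R^4$. We
give a simpler proof of these results. The solution class is defined in
Section~\ref{sec:local}.

\begin{theorem}[Global well-posedness for $\alpha<3$]\label{thm:riesz}
Suppose that $d\ge4$, $0<\alpha<3$ and $\sigma=\pm1$. For every nonnegative
$f_0\in L^\infty(\R^{2d})$ with compact essential support, \eqref{eq:vlasov}
has exactly one global bounded characteristic solution with $f(0)=f_0$. Its
field lies in $L^\infty(0,T;W^{1,\infty}(\R^d))$ for every $T<\infty$.
\end{theorem}

\begin{theorem}[The repulsive endpoint]\label{thm:coulomb}
Suppose that $d\ge4$, $\alpha=3$ and $\sigma=-1$. For the same data there is
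exactly one global bounded characteristic solution, and it is classical if
$f_0\in C_c^1$. In particular, the four-dimensional repulsive Vlasov--Poisson
system has a unique global classical solution for every nonnegative
$f_0\in C_c^1(\R^8)$.
\end{theorem}

Theorem~\ref{thm:riesz} and the last sentence of Theorem~\ref{thm:coulomb} are
Theorems~1.1 and~1.2 of~\cite{Kat}. The rest of Theorem~\ref{thm:coulomb}
requires no extra argument. For attractive forces with $\alpha\ge3$, the virial
identity rules out global solutions of negative energy; see Horst~\cite{Horst}
and \cite[Theorem~1.4]{Kat}. That computation is independent of the existence
theory, and we do not repeat it.

\subsection*{Relation with earlier work}

Pfaffelmoser and Schaeffer use the fact that two particles with a large
relative velocity stay close only briefly. Lions and Perthame instead propagate
velocity moments until the field is bounded. A more recent tool is Serre's
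compensated integrability~\cite{Serre18,Serre19}, from which
Wang~\cite{Wang1} derived $\rho\in L^2_{t,x}$ in three dimensions. See also
Wu~\cite{Wu}, where density bounds and moment bounds are improved in
alternation.

The proof in~\cite{Kat} has three stages when $\alpha>1$. It first bounds the
mean of the force accumulated along characteristics, using Serre's interaction
stress in the Coulomb case. For $4\le d\le6$ it then improves the tail of this
quantity once or twice. It closes with a crossing argument of
Pfaffelmoser--Schaeffer type, which partitions time for each pair of particles,
decomposes dyadically in velocity and relative velocity, and optimizes a
spatial cutoff in each piece.

We take three ideas from~\cite{Kat}: the accumulated force and its tail, the
density estimate for an arbitrary set of trajectories
\cite[Proposition~5.3]{Kat}, and the splitting of the field by level sets
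\cite[Proposition~8.1]{Kat}. We reprove the density estimate by differentiating
a Brenier potential twice along a characteristic. This is Serre's
method~\cite{Serre18}, in the kinetic form that Wang~\cite{Wang2,Wang3} gave it
in three dimensions.

Our contribution is the way the argument closes. The tail improvement can be
repeated indefinitely, and a rapidly decaying tail bounds the field directly.
This removes the crossing argument altogether. Since we do not need the best
gain at each step, we can replace every kernel by $1+|x|^{-3}$ and use one
symmetric bilinear inequality. This removes the mixed norms, the thresholds in
$d$ and $\alpha$, and the exponent calculations. The same inequality lets the
potential energy take the place of the interaction stress. The a priori
estimate quotes only the Brenier--McCann theorem and the
Hardy--Littlewood--Sobolev inequality.

\medskip
\noindent\textbf{Organization of the paper.}
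Section~\ref{sec:local} contains the standard local theory, and
Section~\ref{sec:roadmap} fixes notation. Sections~\ref{sec:master},
\ref{sec:budget} and~\ref{sec:tail} prove the density estimate, the bound on
the mean accumulated force, and the recursion. The theorems follow in
Section~\ref{sec:proof}.

\section{Local theory and continuation}\label{sec:local}

This section is not new; compare \cite{HJ,Loeper} and the iteration for
log-Lipschitz fields in~\cite{MP}. We include proofs so that all cases are
covered together.

Let $d\ge4$ and $0<\alpha\le3$. We take $f_0$ Borel, with $0\le f_0\le F$ and
$f_0=0$ outside a nonempty compact set $Z$. Write
\[
M=\int f_0,\qquad Q_0=1+\max_{(x,v)\in Z}|v|.
\]
Let $\omega(r)=r\log(e+1/r)$ if $(d,\alpha)=(4,3)$. In all other cases
$\alpha+1<d$, and we let $\omega(r)=r$. For $|x-x'|\le\delta$,
\begin{equation}\label{eq:kernel}
|K(x)-K(x')|\le k_\delta(x)+k_\delta(x'),
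\qquad k_\delta(x)=C|x|^{-\alpha}\min\{1,\delta/|x|\}.
\end{equation}
This follows from the mean value theorem if $|x|,|x'|>2\delta$, and from the
triangle inequality otherwise. Splitting the convolutions at the radii $\delta$
and $1$ gives
\begin{equation}\label{eq:modulus}
\|K*\rho\|_\infty+\frac{\|k_\delta*\rho\|_\infty}{\omega(\delta)}
\le C\bigl(\|\rho\|_1+\|\rho\|_\infty\bigr).
\end{equation}
Thus the field of a bounded, compactly supported $f$ is bounded and has modulus
of continuity $C\omega$ in $x$. By Osgood's criterion, the system
$\dot X=V$, $\dot V=E(t,X)$ defines a flow of homeomorphisms
$\Phi_t(z)=(X(t,z),V(t,z))$. The flow preserves Lebesgue measure, by
Liouville's theorem for mollified fields.

A \emph{bounded characteristic solution} is a function $f$ which, on each
compact time interval, is bounded, has compact support, and satisfies
$f(t)=f_0\circ\Phi_t^{-1}$ a.e.\ for every $t$. Unless $(d,\alpha)=(4,3)$, its
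field belongs to $L^\infty_tW^{1,\infty}_x$ on such intervals, so this is the
class used in~\cite{Kat}. A \emph{classical solution} is a $C^1$ solution with
the same support property. It is constant along characteristics, and hence is a
bounded characteristic solution.

\begin{proposition}[Local well-posedness]\label{prop:local}
There is a unique maximal bounded characteristic solution, defined on an
interval $[0,T_*)$. It has the following properties.
\begin{enumerate}
\item[(a)] If $T_*<\infty$, then $E$ is unbounded on $[0,T_*)\times\R^d$.
\item[(b)] If $f_0\in C_c^1$, then $f$ is classical.
\item[(c)] If $\alpha=3$ and $\sigma=-1$, then the following energy is constant:
\[
\frac12\iint|v|^2f\,dx\,dv
+\frac{c_{d,3}}4\iint\frac{\rho(t,x)\rho(t,y)}{|x-y|^2}\,dx\,dy.
\]
\end{enumerate}
\end{proposition}

\begin{proof}
Suppose that two maps $Y,Y'\colon Z\to\R^d$ push $f_0\,dz$ forward to bounded
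densities $\rho,\rho'$. Since $K*\rho(x)=\int K(x-Y(z))f_0(z)\,dz$,
\eqref{eq:kernel} and \eqref{eq:modulus} give
\begin{equation}\label{eq:stability}
|K*\rho(x)-K*\rho'(x')|\le C\,\omega\Bigl(|x-x'|+\sup_Z|Y-Y'|\Bigr),
\end{equation}
with $C$ depending on $M$ and the bounds for $\rho,\rho'$.

Let $\Phi^0$ be the free flow, let $E^n$ be the field of
$f_0\circ(\Phi_t^n)^{-1}$, and let $\Phi^{n+1}$ be the flow of $(v,E^n)$. If
$|V^n|\le2Q_0$ on $Z$, the $n$th density is at most $CFQ_0^d$, and
\eqref{eq:modulus} bounds $E^n$. By induction, $|V^n|\le2Q_0$ on
$[0,T_0]\times Z$ for all $n$, where $T_0>0$ depends only on $M,F,Q_0$ and $K$.
The uniformly bounded functions
$\delta_{n,m}(t)=\sup_{s\le t}\|\Phi_s^n-\Phi_s^m\|_\infty$ satisfy, by
\eqref{eq:stability},
\[
\delta_{n+1,m+1}(t)\le C\int_0^t\omega(\delta_{n+1,m+1}+\delta_{n,m})\,ds.
\]
Hence $\delta=\limsup_{n,m\to\infty}\delta_{n,m}$ obeys
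$\delta(t)\le C\int_0^t\omega(2\delta)\,ds$, and it vanishes by Osgood's lemma.
So $\Phi^n$ converges uniformly, as does $E^n$ by \eqref{eq:stability}, and the
limit gives a solution on $[0,T_0]$. The same inequality for the flows of two
solutions proves uniqueness.

If $T_*<\infty$ and $E$ is bounded, the velocities remain bounded. We can then
restart near $T_*$ with a uniform $T_0$, contradicting maximality. This proves
(a).

For (b), fix $T<T_*$. The modulus $\omega$ makes $\Phi_t^{-1}$, and therefore
$\rho(t)$, H\"older continuous with some exponent $\nu\in(0,1)$, uniformly for
$t\le T$. Also $\rho$ and $E$ are continuous in $(t,x)$. If $\alpha+1<d$, then
$\nabla_xE=\sigma\nabla K*\rho$ is continuous because $\nabla K$ is locally
integrable. If $(d,\alpha)=(4,3)$, the Schauder estimate for the Newtonian
potential \cite[Chapter~4]{GT} bounds $E(t)$ in $C^{1,\nu}$, and interpolation
again shows that $\nabla_xE$ is continuous. Hence the flow is $C^1$, and so is
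$f$.

For (c), write both terms as integrals over initial points and replace
$|x-y|^2$ by $|x-y|^2+\varepsilon$. As $\varepsilon\to0$, the time derivative
of the second term converges boundedly to $-\int V\cdot E(t,X)f_0\,dz$, because
$\rho$ and $V$ are bounded and $3<d$. This cancels the derivative of the first
term.
\end{proof}

\section{Roadmap}\label{sec:roadmap}

From now on we assume the hypotheses of Theorem~\ref{thm:riesz} or
Theorem~\ref{thm:coulomb}, suppose that $T_*<\infty$, and fix $T<T_*$. All
constants may depend on $K$, $M$, $F$, $Q_0$, $T_*$ and the initial energy, but
\emph{not on $T$}. By Proposition~\ref{prop:local}(a), a bound $|E|\le C$ on
$[0,T]\times\R^d$ will be a contradiction.

For $z\in Z$, define the accumulated force
\[
a(z)=Q_0+\int_0^T|E(t,X(t,z))|\,dt.
\]
Then $a\ge1$, and $|V(t,z)|\le a(z)$ for $t\le T$. For a Borel set $G\subset Z$,
put
\[
f_G(t)=(f_0\1_G)\circ\Phi_t^{-1},\qquad \rho_G=\int f_G\,dv,\qquad
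M_G=\int_Gf_0\,dz,\qquad J_G=\int_Gaf_0\,dz.
\]
The flow carries $f_0\1_G\,dz$ to $f_G(t)\,dx\,dv$, and $0\le f_G\le F$. Since
$T<T_*$, the function $a$ is bounded and $J_G$ is finite. For
$G=\{a\ge\lambda\}$ we write $\rho_\lambda,M_\lambda,J_\lambda$, so that
\begin{equation}\label{eq:markov}
M_\lambda\le J_\lambda/\lambda.
\end{equation}
Finally, let $p=1+3/d$, and note that $1<p<2$.

The proof consists of three inequalities:
\[
\int_0^T\!\!\int\rho_G^p\,dx\,dt\le CM_G^{1/d}J_G,\qquad
J_Z\le C,\qquad
J_{AL^3}\le CL^{-4}J_L^3\quad(L\ge1),
\]
where $A$ is a constant. The first is used to prove the other two. Those imply
that $J_\lambda$ decays faster than any power of $\lambda$, which bounds $E$.

\section{A convex potential and the Lagrangian density bound}\label{sec:master}

We quote the following result. The Hessian $D^2\psi$ is the matrix in the
second-order Taylor expansion of $\psi$, which exists almost everywhere by
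Alexandrov's theorem.

\begin{theorem}[Brenier~\cite{Br}, McCann~\cite{Mc}]\label{thm:brenier}
Let $h$ be a compactly supported probability density on $\R^n$, and let
$\Omega\subset\R^n$ be nonempty, bounded, open and convex. There is a convex
function $\psi\colon\R^n\to\R$ such that $\nabla\psi\in\overline\Omega$ a.e.\
in $\R^n$ and $\det D^2\psi=|\Omega|\,h$ a.e.\ in $\{h>0\}$.
\end{theorem}

Indeed, Brenier's theorem gives a convex function whose gradient pushes $h$
forward to the uniform probability on $\Omega$. Replacing it by the supremum of
its affine minorants with slope in $\overline\Omega$ gives the first property,
and leaves the gradient unchanged a.e.\ in $\{h>0\}$. The second property is
\cite[Theorem~4.4]{Mc}.

For a symmetric matrix $S$ of size $d+1$ and $v\in\R^d$, write
$S[v]=(1,v)\cdot S(1,v)$.

\begin{lemma}[Velocity average of a quadratic form]\label{lem:form}
Let $S$ be positive definite, let $0\le g\le F$ on $\R^d$, and let
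$r=\int g\,dv<\infty$. Then
\[
\int g(v)S[v]\,dv\ge c\,r\,(r^2\det S)^{1/(d+1)},
\]
where $c>0$ depends only on $d$ and $F$.
\end{lemma}

\begin{proof}
Let $U=\{v:S[v]\le\tau\}$. The cone $\{(s,sv):0<s<1,\ v\in U\}$ has volume
$|U|/(d+1)$ and lies in the ellipsoid $\{\xi:\xi\cdot S\xi\le\tau\}$. Hence
$|U|\le C\tau^{(d+1)/2}(\det S)^{-1/2}$. Take $\tau$ to be a small constant
times $(r^2\det S)^{1/(d+1)}$, so that $F|U|\le r/2$. At least half of the mass
of $g$ then lies outside $U$, and the integral is at least $\tau r/2$.
\end{proof}

\begin{proposition}[Density bound for a set of trajectories]\label{prop:master}
For every Borel set $G\subset Z$,
\begin{equation}\label{eq:master}
I_G:=\int_0^T\!\!\int\rho_G^p\,dx\,dt\le CM_G^{1/d}J_G.
\end{equation}
\end{proposition}

\begin{proof}
We may assume $I_G>0$. Set $\eta=J_G/M_G$, and apply
Theorem~\ref{thm:brenier} in $\R_t\times\R_x^d$ with
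\[
h=I_G^{-1}\rho_G^p\,\1_{\{0<t<T\}},\qquad \Omega=(-\eta,\eta)\times B_1.
\]
The mollifications $\psi_\varepsilon$ of $\psi$ are convex and satisfy
$|\partial_t\psi_\varepsilon|\le\eta$ and $|\nabla_x\psi_\varepsilon|\le1$.
Along the characteristic starting from $z$,
\[
\frac{d}{dt}\bigl(\partial_t\psi_\varepsilon+V\cdot\nabla_x\psi_\varepsilon\bigr)
=D^2\psi_\varepsilon[V]+E\cdot\nabla_x\psi_\varepsilon,
\]
with all functions evaluated at $(t,X)$. The expression in parentheses has
absolute value at most $\eta+a(z)$. Therefore
\[
\int_0^TD^2\psi_\varepsilon(t,X)[V]\,dt\le2\eta+3a(z).
\]
Integrate against $f_0\1_G\,dz$. The integrand is nonnegative, and
$D^2\psi_\varepsilon\to D^2\psi$ at every point where $\psi$ has a second-order
expansion. Fatou's lemma gives
\begin{equation}\label{eq:upper}
\int_0^T\!\!\iint f_G\,D^2\psi[v]\,dv\,dx\,dt\le2\eta M_G+3J_G=5J_G.
\end{equation}

At almost every point where $\rho_G>0$, we have
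$\det D^2\psi=2|B_1|\eta\rho_G^p/I_G>0$. Since $1+(2+p)/(d+1)=p$,
Lemma~\ref{lem:form} gives
\[
\int f_G\,D^2\psi[v]\,dv\ge c\,(\eta/I_G)^{1/(d+1)}\rho_G^p.
\]
Inserting this in \eqref{eq:upper} yields $\eta I_G^d\le CJ_G^{d+1}$, which is
\eqref{eq:master}.
\end{proof}

\section{The mean accumulated force}\label{sec:budget}

For nonnegative functions $u,w$ on $\R^d$, write
\[
D_s(u,w)=\iint\frac{u(x)w(y)}{|x-y|^s}\,dx\,dy.
\]
The Hardy--Littlewood--Sobolev inequality \cite[Theorem~4.3]{LL} states that
$D_\gamma(u,w)\le C\|u\|_p\|w\|_p$ when $0<\gamma<d$ and $2/p+\gamma/d=2$. For
our $p$ this means $\gamma=6/p$, which lies in $(3,d)$ because $d\ge4$. Applying
H\"older's inequality to the kernel, we obtain for $0\le\beta<s\le3$
\begin{equation}\label{eq:hls}
D_s(u,w)\le CD_\beta(u,w)^{1-\theta}\bigl(\|u\|_p\|w\|_p\bigr)^\theta,
\qquad \theta=\frac{s-\beta}{6/p-\beta}.
\end{equation}
Here $\theta=p/2$ if $(s,\beta)=(3,0)$. In every other case $\theta<p/2$, since
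this inequality is equivalent to $2(s-3)<(2-p)\beta$.

\begin{proposition}[Bound on the mean]\label{prop:budget}
We have $J_Z\le C$.
\end{proposition}

\begin{proof}
Take $\beta=0$ if $\alpha<3$, and $\beta=2$ if $\alpha=3$. Then
$D_\beta(\rho(t),\rho(t))\le C$, by conservation of mass in the first case and
by Proposition~\ref{prop:local}(c) in the second. Use \eqref{eq:hls} with
$s=\alpha$, so that $2\theta<p$. H\"older's inequality in time and
\eqref{eq:master} give
\[
J_Z=Q_0M+\int_0^T\!\!\int\rho|E|\,dx\,dt
\le C+C\int_0^T\|\rho(t)\|_p^{2\theta}\,dt
\le C+CJ_Z^{2\theta/p}.
\]
Since $J_Z$ is finite and $2\theta/p<1$, the claim follows.
\end{proof}

The values of $\alpha$ and $\sigma$ play no further role.

\section{Tail amplification to all orders}\label{sec:tail}

Let $R_G=|x|^{-3}*\rho_G$, which is additive in $G$. Since
$|K(x)|\le C(1+|x|^{-3})$,
\begin{equation}\label{eq:majorant}
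|E|\le C(1+R_Z).
\end{equation}

\begin{lemma}[Two bounds for the majorant]\label{lem:two}
For all Borel sets $G,H\subset Z$ and all $L\ge1$,
\begin{align}
R_G&\le CL^3M_G^{1/4}\qquad\text{if }G\subset\{a<L\},\label{eq:slow}\\
\int_0^T\!\!\int\rho_GR_H\,dx\,dt&\le C(M_GM_H)^{1/4}(J_GJ_H)^{1/2}.
\label{eq:bilinear}
\end{align}
\end{lemma}

\begin{proof}
If $G\subset\{a<L\}$, the particles of $G$ have speed less than $L$, so
$\rho_G\le CL^d$. We may assume $M_G>0$. Splitting the convolution at the radius
$r=M_G^{1/d}/L$ gives
\[
R_G\le CL^dr^{d-3}+M_Gr^{-3}\le CL^3M_G^{1-3/d}.
\]
This implies \eqref{eq:slow}, because $1-3/d\ge1/4$ and $M_G\le M$.

For \eqref{eq:bilinear}, use \eqref{eq:hls} with $(s,\beta)=(3,0)$, then the
Cauchy--Schwarz inequality in time, then \eqref{eq:master}:
\[
\int_0^TD_3(\rho_G,\rho_H)\,dt
\le C(M_GM_H)^{1-p/2}(I_GI_H)^{1/2}
\le C(M_GM_H)^{1/2-1/d}(J_GJ_H)^{1/2}.
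\]
Since $1/2-1/d\ge1/4$, we conclude in the same way.
\end{proof}

\begin{proposition}[Cubic recursion]\label{prop:tail}
There is a constant $A\ge1$ such that, for $L\ge1$ and $\lambda=AL^3$,
\begin{equation}\label{eq:recursion}
J_\lambda\le\frac{C}{\lambda L}\,J_L^3.
\end{equation}
\end{proposition}

\begin{proof}
Split $Z$ into $\{a<L\}$ and $\{a\ge L\}$. By \eqref{eq:majorant} and
\eqref{eq:slow}, $|E|\le CL^3+CR_{\{a\ge L\}}$. Hence, for a suitable constant
$A\ge1$ and all $z\in Z$,
\[
a(z)\le\frac A2L^3+C\int_0^TR_{\{a\ge L\}}(t,X(t,z))\,dt.
\]
On $\{a\ge\lambda\}$ the first term on the right is at most $a(z)/2$, and can be
absorbed. Integrate over this set against $f_0\,dz$, and apply
\eqref{eq:bilinear} and \eqref{eq:markov}:
\[
J_\lambda\le C\int_0^T\!\!\int\rho_\lambda R_{\{a\ge L\}}\,dx\,dt
\le C(M_\lambda M_L)^{1/4}(J_\lambda J_L)^{1/2}
\le C(\lambda L)^{-1/4}(J_\lambda J_L)^{3/4}.
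\]
If $J_\lambda>0$, divide by $J_\lambda^{3/4}$ and take fourth powers.
\end{proof}

\begin{corollary}[Rapid decay]\label{cor:decay}
For every integer $n\ge0$ there is a constant $C_n$ such that
$J_\lambda\le C_n\lambda^{-n}$ for all $\lambda\ge1$.
\end{corollary}

\begin{proof}
Proposition~\ref{prop:budget} gives the case $n=0$, and also the range
$1\le\lambda\le A$ for every $n$. Assume the bound for $n$, and let
$\lambda=AL^3$ with $L\ge1$. By \eqref{eq:recursion},
\[
J_\lambda\le C\lambda^{-1}C_n^3L^{-3n}=CC_n^3A^n\lambda^{-n-1}.\qedhere
\]
\end{proof}

\section{Proof of global well-posedness}\label{sec:proof}

\begin{proof}[Proof of Theorems~\ref{thm:riesz} and~\ref{thm:coulomb}]
Suppose that $T_*<\infty$, and let $T<T_*$. Corollary~\ref{cor:decay} with
$n=12$ and \eqref{eq:markov} give $M_\lambda\le C\lambda^{-13}$. The sets
$\{2^j\le a<2^{j+1}\}$, $j\ge0$, partition $Z$. Applying \eqref{eq:slow} to each
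of them and using \eqref{eq:majorant}, we find
\[
|E|\le C+C\sum_{j\ge0}2^{3j}M_{2^j}^{1/4}
\le C+C\sum_{j\ge0}2^{-j/4}\le C
\qquad\text{on }[0,T]\times\R^d.
\]
The constant does not depend on $T$, which contradicts
Proposition~\ref{prop:local}(a). Hence $T_*=\infty$. Uniqueness, the Lipschitz
bound on the field for $\alpha<3$, and the regularity for $C_c^1$ data were
established in Section~\ref{sec:local}.
\end{proof}

\end{document}
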